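\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\stackrel{{}_\ast}{\prec}}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Stretch}{Stretch}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}

\begin{document}

\title{The Width of Geodesic Envelopes in the Thurston Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Two points of Teichm\"uller space are usually joined by many geodesics
  of the Thurston metric. Bar-Natan showed that for $S_{1,1}$ and
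  $S_{0,4}$ these geodesics remain a bounded distance apart. We extend
  this to every surface $S$ of finite type: geodesics with common
  endpoints can be far apart only while some curve of bounded length
  misses their maximally stretched lamination. The envelopes with a
  given maximally stretched lamination have bounded \textbf{width} if and
  only if that lamination meets every simple closed geodesic, and the
  best bound for all such laminations is $\log|\chi(S)|+O(1)$. We also
  find two exact constants: $\log 3$ for $S_{1,1}$ and $S_{0,4}$, and
  $\log 4$ for pair-of-pants decompositions, taken over all surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be an oriented surface of finite type, without boundary and with
$\chi(S)<0$, other than the thrice-punctured sphere. Its Teichm\"uller
space $\mc{T}(S)$ carries the Thurston metric \cite{Thu86},
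\[
  d_{Th}(X,Y)=\log\sup_\alpha\frac{l_\alpha(Y)}{l_\alpha(X)} .
\]
In this paper, we ask how far apart two geodesics from $X$ to $Y$ can be.
Their union is the \textit{envelope} $\Env(X,Y)$, and the points they
reach at time $t$ form its slice $\Env_t(X,Y)$. The \textit{width}
$w(X,Y)$ is the supremum of the diameters of the slices.

Bar-Natan \cite{BN23} proved that $w(X,Y)$ is bounded by an unspecified
constant when $S$ is the once-punctured torus $S_{1,1}$ or the four-times
punctured sphere $S_{0,4}$. On larger surfaces the width can be
arbitrarily large \cite{LRT15}. We show that the difference is explained
by the maximally stretched lamination $\Lambda(X,Y)$.

Call a simple closed geodesic \textit{free} for a lamination $\lambda$ if
it neither crosses $\lambda$ nor is a leaf of $\lambda$. Put
\[
  \eps_t(X,Y)=\min\Big(\{1\}\cup\big\{e^{\,t-d_{Th}(X,Y)}\,l_\beta(Y):
  \beta\text{ is free for }\Lambda(X,Y)\big\}\Big).
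\]
Our main result applies to every envelope:

\begin{Theorem}\label{thm:main}
  There is an absolute constant $C$ such that for every $S$, all distinct
  $X,Y\in\mc{T}(S)$ and all $0\le t\le d_{Th}(X,Y)$,
  \[
    \Diam\Env_t(X,Y)\le\log|\chi(S)|+2\log\frac1{\eps_t(X,Y)}+C .
  \]
  Moreover, $\eps_t(X,Y)=1$ whenever there is some $Z\in\Env_t(X,Y)$ on
  which every free curve for $\Lambda(X,Y)$ is longer than $C|\chi(S)|$.
\end{Theorem}

We say that $\lambda$ \textit{weakly fills} if it has no free curves.
Filling laminations and pair-of-pants decompositions weakly fill. So does
every $\Lambda(X,Y)$ on $S_{1,1}$ or $S_{0,4}$, and hence Theorem
\ref{thm:main} contains Bar-Natan's bound. Let $B(S)$ be the supremum of
$w(X,Y)$ over the pairs for which $\Lambda(X,Y)$ weakly fills. The next
result says that both terms in Theorem \ref{thm:main} are needed.

\begin{Theorem}\label{thm:sharp}\leavevmode
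  \begin{enumerate}
    \item Let $\lambda$ be a nonempty chain-recurrent lamination. Then
      $\sup\{w(X,Y):\Lambda(X,Y)=\lambda\}$ is finite if and only if
      $\lambda$ weakly fills.
    \item $B(S)=\log|\chi(S)|+O(1)$, with an absolute implied constant.
    \item The coefficient $2$ in Theorem \ref{thm:main} cannot be
      lowered, even if $C$ is allowed to depend on $S$.
  \end{enumerate}
\end{Theorem}

In two cases we determine the best constant:

\begin{Theorem}\label{thm:exact}\leavevmode
  \begin{enumerate}
    \item If $S$ is $S_{1,1}$ or $S_{0,4}$, then $w(X,Y)<\log3$ for all
      $X,Y$, and $B(S)=\log 3$.
    \item If $\Lambda(X,Y)$ contains a pair-of-pants decomposition of
      $S$, then $w(X,Y)\le\log4$. For $S=S_{1,2}$ no smaller constant
      works.
  \end{enumerate}
\end{Theorem}

We do not determine the exact value of $B(S)$ for other surfaces.

Envelopes were described for $S_{1,1}$ by Dumas, Lenzhen, Rafi and Tao
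\cite{DLRT20}, and their topology for closed surfaces by Pan and Wolf
\cite{PW24}. The infinitesimal results of \cite{BN23} are continued in
\cite{BOP25,OP26}. Fellow travelling was known for thick endpoints with
bounded combinatorics \cite{LRT12}.

Two papers come closest to Theorem \ref{thm:main}. Lenzhen, Modami, Rafi
and Tao \cite{LMRT24} show that if $\Lambda(X,Y)$ nearly fills, then a
geodesic projects to a reparametrized quasi-geodesic in the curve graph
of each subsurface. They identify subsurfaces missing the lamination as
the source of non-uniqueness, and Theorem \ref{thm:main} confirms this in
$\mc{T}(S)$ itself. Calderon and Tao \cite{CT25} show that an optimal map
rescales the spine of each complementary region of $\Lambda(X,Y)$, up to
an additive error depending on the systole and Euler characteristic. We
follow them in working one region at a time and in tracking thin bands.
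Spines do not record how the regions are glued, so to bound $d_{Th}$ we
prove a multiplicative estimate for distances between boundary points of
a region, which can be summed along a curve.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:background} collects
facts about optimal maps and lambda lengths, and proves a gluing lemma.
The upper bounds in Theorem \ref{thm:main} and Theorem \ref{thm:exact}(2)
are proved in Section \ref{sec:bounded}. In Section \ref{sec:wide}, we
treat $S_{1,1}$ and $S_{0,4}$ and construct the examples giving all of
the lower bounds.

\section{Background}\label{sec:background}

\subsection{Teichm\"uller Space \& Envelopes}

Points of $\mc{T}(S)$ are marked complete hyperbolic surfaces of finite
area. Maps between them are always in the homotopy class given by the
markings, and we use the same letter for a map and its equivariant lift
to $\HH^2$. The supremum defining $d_{Th}$ is over simple closed curves,
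and $e^{d_{Th}(X,Y)}$ is the least Lipschitz constant of a map $X\to Y$
\cite{Thu86}. A map with this constant is \textbf{optimal}.

\begin{Definition}
  For $X,Y\in\mc{T}(S)$, set
  \[
    \Env_t(X,Y)=\{Z: d_{Th}(X,Z)=t,\ d_{Th}(Z,Y)=d_{Th}(X,Y)-t\}.
  \]
  Its diameter is the supremum of $d_{Th}(Z,Z')$ over ordered pairs of
  its points, and the \textbf{width} is
  $w(X,Y)=\sup_t\Diam\Env_t(X,Y)$.
\end{Definition}

\subsection{Laminations \& Stretch Maps}

A \textbf{region} $P$ of a nonempty geodesic lamination $\nu$ is the
metric completion of a component of its complement. Its area is $n\pi$
for an integer $1\le n\le2|\chi(S)|$. Its universal cover is a convex set
$\tilde P\subset\HH^2$ bounded by leaves, the \textbf{sides}. A common
end of two sides is a \textbf{spike}. We call $P$ a pair of pants if it
is a sphere with three holes, each a cusp or a closed side.

A lamination is \textbf{complete} if its regions are ideal triangles; its
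leaves may run into cusps. It is \textbf{chain-recurrent} if it is a
Hausdorff limit of multicurves, in which case it is compact. A map
\textbf{stretches $\nu$ by $L$} if it is $L$-Lipschitz and takes each
leaf of $\nu$ to the corresponding leaf, multiplying arc length by $L$.

\begin{Fact}\label{fact:thurston}\leavevmode
  \begin{enumerate}
    \item (\cite[\S8]{Thu86}, \cite[\S9]{GK17}) Let $X\neq Y$ and
      $L=e^{d_{Th}(X,Y)}$. There is an optimal homeomorphism $X\to Y$.
      There is a nonempty chain-recurrent lamination $\Lambda(X,Y)$ which
      every optimal map stretches by $L$. It contains each
      chain-recurrent lamination that some optimal map stretches by $L$.
    \item (\cite[\S4]{Thu86}) A complete lamination $\mu$ defines a flow
      $\Stretch(\cdot,\mu,t)$ on $\mc{T}(S)$. For $t\ge0$, some
      homeomorphism $X\to\Stretch(X,\mu,t)$ stretches $\mu$ by $e^t$.
    \item (\cite[Theorem 1.6]{GK17}) For $L\ge1$, an equivariant
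      $L$-Lipschitz map to $\tilde Y$, defined on the preimage of a
      nonempty compact subset of $X$, has an equivariant $L$-Lipschitz
      extension to $\tilde X$.
    \item (\cite[Proposition 5.2]{DLRT20}) For each $Y$ and each nonempty
      chain-recurrent $\lambda$, there is some $Y^+$ with
      $\Lambda(Y,Y^+)=\lambda$.
    \item (\cite{BS85}, \cite[\S10]{Thu86}) A geodesic segment transverse
      to a lamination meets it in a set of Hausdorff dimension zero.
  \end{enumerate}
\end{Fact}

A map which stretches a nonempty compact lamination by $L$ multiplies the
length of some measured lamination by $L$, so it is optimal and
$d_{Th}=\log L$. If $Z$ is an interior point of a geodesic from $X$ to
$Y$, then a composition of optimal maps $X\to Z\to Y$ is optimal. Both
factors must therefore stretch $\Lambda(X,Y)$, which gives
\begin{equation}\label{eq:nested}
  \Lambda(X,Y)\subset\Lambda(X,Z)\cap\Lambda(Z,Y).
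\end{equation}

\subsection{Lambda Lengths}

We follow Penner \cite{Pen12}. If two horoballs $a,b$ are at signed
distance $\delta$, their \textbf{lambda length} is $[a,b]=e^{\delta/2}$.
It is $0$ if they have the same center. Horoballs correspond to nonzero
vectors of $\R^2$ up to sign, and $[a,b]=|\det(a,b)|$. For horoballs in
cyclic order this gives the Ptolemy relation
$[a,c][b,d]=[a,b][c,d]+[a,d][b,c]$. The arc of $\partial a$ crossing the
ideal triangle $abc$ has length $[b,c]/([a,b][a,c])$.

Let $g,h$ be disjoint, possibly asymptotic, geodesics, and let $p\in g$,
$q\in h$. Let $a_1,b_1$ be the ends of $g$ and $a_2,b_2$ those of $h$,
with $a_1,a_2$ on the left of the segment from $p$ to $q$. Use the same
letters for the horoballs at these ends whose boundaries pass through $p$
and $q$ respectively, and define
\[
  M(p,q)=(m_{ij})=
  \begin{pmatrix}[a_1,b_2]&[a_1,a_2]\\ {}[b_1,b_2]&[b_1,a_2]\end{pmatrix}.
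\]
This is the transition matrix between the unimodular bases $(a_1,b_1)$
and $(a_2,b_2)$ of $\R^2$. So $\det M=1$, and for $d=d(p,q)$ the operator
norm satisfies
\begin{equation}\label{eq:norm}
  \|M\|=e^{d/2},\qquad\text{equivalently}\qquad
  4\sinh^2\tfrac d2=(m_{11}-m_{22})^2+(m_{12}+m_{21})^2 .
\end{equation}
Moving $p$ a distance $t$ towards $a_1$ multiplies the rows of $M$ by
$e^{t/2}$ and $e^{-t/2}$. Moving $q$ towards $b_2$ does the same to the
columns. Minimizing over $p$ and $q$ shows that
\begin{equation}\label{eq:uv}
  M(p,q)=\begin{pmatrix}ce^u&se^v\\ se^{-v}&ce^{-u}\end{pmatrix},\qquad
  c=\cosh\tfrac{d(g,h)}2,\quad s=\sinh\tfrac{d(g,h)}2,
\end{equation}
for some $u,v\in\R$, provided that $g$ and $h$ are not asymptotic. If $h$
separates $g$ from a third geodesic through $r$, then
$M(p,r)=M(p,q)M(q,r)$. If $h=\gamma g$ and the axis of $\gamma$ crosses
$g$, then $\tr M(p,\gamma p)=2\cosh(l_\gamma/2)$.

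\begin{Lemma}\label{lem:entries}
  Suppose that $f$ stretches $\nu$ by $L$, and that $p,q$ lie on distinct
  leaves of $\tilde\nu$. Then each entry of $M(f(p),f(q))$ is at most the
  $L$-th power of the corresponding entry of $M(p,q)$.
\end{Lemma}

\begin{proof}
  An entry $m$ corresponds to an end of each leaf. If these ends agree,
  both entries vanish. Otherwise, move $p$ and $q$ a distance $t$ towards
  them. The resulting points are at distance $2t+2\log m+o(1)$ as
  $t\to\infty$. Their images are at distance $2Lt+2\log\bar m+o(1)$,
  where $\bar m$ is the entry of $M(f(p),f(q))$. Since $f$ is
  $L$-Lipschitz, $\bar m\le m^L$.
\end{proof}

\subsection{Leaf Maps}

\begin{Definition}
  A \textbf{leaf map} along $\nu$ is the restriction to $\tilde\nu$ of a
  finite composition of homeomorphisms that stretch $\nu$ and of their
  inverses. It multiplies arc length along leaves by a constant, its
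  \textbf{factor}.
\end{Definition}

A leaf map $\phi$ of factor $L$ acts on horoballs centered at ends of
leaves: we follow the point where the horocycle crosses the leaf. This
does not depend on the leaf. Indeed, for asymptotic leaves we have
$m_{11}m_{22}=1$, so the diagonal inequalities in Lemma \ref{lem:entries}
are equalities, and $p,q$ are on one horocycle about the common end
exactly when $m_{11}=1$. The ratio $[\phi(a),\phi(b)]/[a,b]^L$ depends
only on the centers of $a$ and $b$, and it equals $1$ if a leaf joins
these centers.

\begin{Lemma}\label{lem:gluing}
  Let $\phi$ be a leaf map along $\nu$. Let $[p,q]$ be a geodesic segment
  transverse to $\tilde\nu$ with endpoints on $\tilde\nu$, and let
  $(p_i,q_i)$ be the components of $[p,q]\smallsetminus\tilde\nu$. Then
  \[
    d(\phi(p),\phi(q))\le\sum_i d(\phi(p_i),\phi(q_i)).
  \]
\end{Lemma}

\begin{proof}
  We first check that $\phi$ is locally H\"older. It is enough to treat
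  the inverse of a homeomorphism $f$ which stretches $\nu$ by $L\ge1$.
  Let $y_1=f(z_1)$ and $y_2=f(z_2)$ range over a compact subset of
  $\tilde\nu$. Their leaves do not cross, so the endpoints of these
  leaves are $O(d(y_1,y_2))$ apart. The identification of the circles at
  infinity is quasisymmetric, hence H\"older with some exponent $\theta$.
  So the leaf through $z_2$ has a point $z$ with
  $d(z_1,z)=O(d(y_1,y_2)^\theta)$. Finally,
  $d(z,z_2)=d(f(z),y_2)/L\le d(z,z_1)+d(y_1,y_2)$.

  By Fact \ref{fact:thurston}(5), $\phi([p,q]\cap\tilde\nu)$ now has
  Hausdorff dimension zero. Adding the segments $[\phi(p_i),\phi(q_i)]$
  to it gives a path from $\phi(p)$ to $\phi(q)$. The one-dimensional
  Hausdorff measure of its image is at most the stated sum, and at least
  $d(\phi(p),\phi(q))$.
\end{proof}

\section{Bounded Width}\label{sec:bounded}

The aim of this section is to prove Theorem \ref{thm:main} and the upper
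bound in Theorem \ref{thm:exact}(2). We write $A\tl B$ if $A\le CB$ for
an absolute constant $C$, which in particular does not depend on $S$. We
fix the following notation:
\begin{itemize}
  \item $\lambda$ is a nonempty compact lamination, and $f:Z\to Y$ and
    $f':Z'\to Y$ are homeomorphisms which stretch $\lambda$ by the same
    $L$. Thus a closed leaf has the same length on $Z$ and on $Z'$.
  \item For $p\in\tilde\lambda\subset\tilde Z$, we write $\bar p=f(p)$
    and $p'=f'^{-1}(\bar p)$. Then $p\mapsto p'$ is a leaf map of
    factor $1$.
  \item $P$ is a region of $\lambda$, of area $n\pi$.
  \item $[p,q]\subset\tilde Z$ is a \textbf{simple arc}: a geodesic
    segment joining distinct sides $g,h$ of $\tilde P$, and disjoint from
    its translates under $\pi_1(P)$. We put $d=d(p,q)$ and $d'=d(p',q')$.
\end{itemize}

The comparison of $d'$ with $d$ takes three lemmas:

\begin{Lemma}\label{lem:pants}
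  If $P$ is a pair of pants, then $d'\le4d$.
\end{Lemma}

\begin{Lemma}\label{lem:short}
  If $d\le1/60$, then $d'\tl nd$.
\end{Lemma}

\begin{Lemma}\label{lem:long}
  Suppose that $P$ is not a pair of pants, that $0<\eps\le1$, and that
  $l_\beta(Y)\ge L\eps$ for every free curve $\beta$. Then
  \[
    d'\tl\frac n\eps\Big(1+\frac d\eps\Big),\qquad\text{and}\qquad
    l_\beta(Z')\tl\frac n{\eps^2}\cdot\frac{l_\beta(Y)}L
    \quad\text{for every free }\beta\subset P .
  \]
\end{Lemma}

\subsection{Pairs of Pants}

\begin{proof}[Proof of Lemma \ref{lem:pants}]
  The copies of $P$ in $Z$ and $Z'$ are isometric. So $M(p,q)$ and
  $M(p',q')$ have the form \eqref{eq:uv} with the same $c,s$, and with
  parameters $u,v$ and $u',v'$. Let $\bar c,\bar s$ be the values of
  $c,s$ in $Y$. Apply Lemma \ref{lem:entries} to $f$ and to $f'$, and
  multiply an entry of one matrix by the opposite entry of the other.
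  This gives
  \[
    c^2e^{-|u-u'|}\ge\bar c^{\,2/L}\ge1,\qquad
    s^2e^{-|v-v'|}\ge\bar s^{\,2/L}.
  \]
  We claim that $e^{|v-v'|}\le(1+c)^2$.

  Suppose that $g$ and $h$ cover the same boundary component of $P$.
  After identifying the two copies of $P$, the leaf map moves $p$ and $q$
  by the same amount in the boundary orientation. This leaves $m_{12}$
  unchanged, so $v=v'$.

  Otherwise the arc, being simple, is homotopic to the seam between two
  boundary components, of lengths $l_1,l_2$. Let $l_3\ge0$ be the third
  length. The right-angled hexagon formula \cite{Bus92} can be written as
  \begin{equation}\label{eq:seam}
    s^2=\frac{e^{-l_1}+e^{-l_2}+e^{(l_3-l_1-l_2)/2}+e^{-(l_1+l_2+l_3)/2}}
    {(1-e^{-l_1})(1-e^{-l_2})} .
  \end{equation}
  Let $x^2$, with $x>0$, be the largest term of the numerator. In $Y$
  each $l_i$ is multiplied by $L$, so $\bar s^{\,1/L}\ge x$. If $x<1$,
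  then \eqref{eq:seam} gives $s\le2x/(1-x^2)$, which is equivalent to
  $x\ge s/(1+c)$. The last inequality also holds if $x\ge1$. This proves
  the claim.

  Put $U=c|\sinh u|$ and $V=s\cosh v\ge s$, and define $U',V'$ likewise.
  By \eqref{eq:norm}, $\sinh^2(d/2)=U^2+V^2$. We have
  $V'\le(1+c)^2V\le4c^2V$ and
  \[
    U'\le c\sinh(|u|+2\log c)\le c^2U+\frac{c^4-1}{2c}
    \le c^2U+cs^2\le c^2U+csV .
  \]
  Therefore
  \[
    \sinh^2\tfrac{d'}2\le2c^4U^2+(2c^2s^2+16c^4)V^2
    \le16c^2(c^2+s^2)\sinh^2\tfrac d2 .
  \]
  Since $c\le\cosh\frac d2$ and $1\le c^2+s^2\le\cosh d$, we conclude
  that
  $\sinh\frac{d'}2\le4\sinh\frac d2\cosh\frac d2\cosh d=\sinh2d$.
\end{proof}

\subsection{Short Arcs}

A short arc crosses a long band of $P$. The band is also long in $Z'$,
and the bound on its area forces it to be narrow there.

\begin{proof}[Proof of Lemma \ref{lem:short}]
  Define $T\ge1$ by $e^{-T}=20d$. Identify $\tilde Y$ with the upper
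  half-plane so that $\bar p=i$, the ends of $g$ are $a_1=\infty$ and
  $b_1=0$, and the ends of $h$ satisfy $0\le b_2<a_2\le\infty$. Write
  $M(\bar p,\bar q)=(\bar m_{ij})$. By Lemma \ref{lem:entries} and
  \eqref{eq:norm},
  \[
    b_2=\frac{\bar m_{21}}{\bar m_{11}}\le\bar m_{21}\bar m_{22}
    \le\big(2e^{d/2}\sinh\tfrac d2\big)^L\le(2d)^L\le\frac{e^{-LT}}{10},
  \]
  and in the same way $a_2\ge10e^{LT}$.

  Consider the points $z$ between $g$ and $h$ with
  $e^{-LT}\le|z|\le e^{LT}$. Each lies on an arc $\{|z|=x\}$ from $g$ to
  $h$ whose length $\rho$ satisfies $\tanh\rho\le x/a_2+b_2/x\le1/5$.
  Every other side of $\tilde P$ lies in $\{|z|\le b_2\}$ or in
  $\{|z|\ge a_2\}$. So these points lie in $\tilde P$, and $g,h$ are
  exactly the sides within distance $1$ of any one of them. An element of
  $\pi_1(P)$ preserving $\{g,h\}$ is trivial, so this set of points
  embeds in $P$.

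  Now work in the strip between $g$ and $h$ in $\tilde Z'$. The function
  $F=L^{-1}\log|f'|$ is $1$-Lipschitz, and on $g$ it is the signed
  distance from $p'$. By the above, the part of the strip where
  $|F|\le T$ is compact and has area at most $n\pi$. We call it the band.

  Give the strip co-ordinates $(x,y)\in\R\times[0,1]$ with $g=\{y=0\}$,
  $F(x,0)=x$, and metric $dx^2+W(x)^2dy^2$. If $\delta=d(g,h)$ is
  positive in $\tilde Z'$, then $W(x)=\delta\cosh(x-x_0)$. If $\delta=0$,
  then $W$ is a multiple of $e^{\pm x}$, and we put $x_0=\mp\infty$.
  Changing the signs of $x$ and $F$ if necessary, assume that $x_0\le0$.

  Each line $\{y=\text{const}\}$ runs from $\{F<-T\}$ to $\{F>T\}$, so it
  contains a segment of length $2T$ in the band. Hence
  $2\delta\sinh T\le n\pi$, and $\delta\tl nd$. If $x_0\ge-\delta$, then
  $d(p',h)\le2\delta$.

  Suppose instead that $x_0<-\delta$. For $x<-\delta$ we have
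  \[
    F(-\delta,y)\le F(x,0)+W(x)+(-\delta-x)=W(x)-\delta .
  \]
  Letting $x\to x_0$ gives $F(-\delta,y)\le0$. Follow a line
  $\{y=\text{const}\}$ forwards from $x=-\delta$. Then $F$ first reaches
  $T$ at some $x\ge T-\delta$, and the unit segment before that point is
  in the band. Since $W$ increases beyond $x_0$,
  \[
    n\pi\ge W(T-1-\delta)\ge\cosh(T-1)\,W(-\delta),
  \]
  and so $d(p',h)\le\delta+W(-\delta)\tl nd$.

  In either case, let $z$ be the point of $h$ nearest to $p'$. Then
  $d(z,q')=d(f'(z),\bar q)/L\le d(z,p')+d$, and so
  $d'\le2d(p',h)+d\tl nd$.
\end{proof}

\subsection{Long Arcs}

We cover the segment $[\bar p,\bar q]$ by sets which embed in $P$, and
use the coarea inequality to bound the size of their preimages in $Z'$.

\begin{proof}[Proof of Lemma \ref{lem:long}]
  Throughout the proof, $P$ and $\tilde P$ are taken in $Y$, and lengths
  in $Y$ are divided by $L$. We write $\bar d$ for the rescaled distance.
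  Then $f'$ is $1$-Lipschitz and is isometric on each leaf. For
  $y\in\tilde Y$, put $y^*=f'^{-1}(y)$. A \textbf{peripheral subgroup} of
  $\pi_1(P)$ is the cyclic stabilizer of a lift of a cusp or of a closed
  side.

  \begin{Claim}
    If $\bar d(y,\gamma_1y)+\bar d(y,\gamma_2y)<\eps/2$ for some
    $y\in\tilde P$ and $\gamma_1,\gamma_2\in\pi_1(P)$, then
    $\langle\gamma_1,\gamma_2\rangle$ is trivial or lies in a peripheral
    subgroup.
  \end{Claim}

  The two geodesic loops at the image of $y$ form a connected graph of
  length less than $\eps/2$. Starting from a spanning tree, add its edges
  one at a time. At each stage take a regular neighbourhood, and fill in
  the discs bounded by its boundary curves. The boundary curves have
  representatives shorter than $\eps$, so they are trivial or peripheral.
  The Euler characteristic drops by at most one at each step. If it ever
  became negative, we would pass from a peripheral annulus to a one-holed
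  torus or to a pair of pants. In the first case a peripheral curve would
  be non-separating, and in the second $P$ would be a pair of pants. So
  the last stage is a disc or a peripheral annulus, proving the claim.

  \medskip\noindent\textbf{Step 1: embedded sets.}
  Let $r=\eps/20$. For a generator $\eta$ of a peripheral subgroup, and
  for $y\in\tilde P$, define the convex sets
  \[
    K_\eta(s)=\{x\in\tilde P:\bar d(x,\eta x)\le s\},\qquad
    K_y(s)=\{x\in\tilde P:\bar d(x,y)\le s\}.
  \]
  By the claim, the sets $K_\eta(3r)$ of distinct peripheral subgroups
  are disjoint, so $K_\eta(3r)/\langle\eta\rangle$ embeds in $P$. Call
  $y$ \textbf{thick} if it lies in no $K_\eta(r)$. A nonzero power of
  $\eta$ moves each point at least as far as $\eta$ does. So, by the
  claim, every nontrivial element of $\pi_1(P)$ moves a thick point $y$
  by more than $r$, and $K_y(r/2)$ embeds in $P$.

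  Let $K$ be either $K_y(s)$ with $y$ thick and $r/4<s<r/2$, or
  $K_\eta(s)$ with $K_\eta(r)\ne\emptyset$ and $2r<s<3r$. The
  \textbf{rim} of $K$ is its boundary in the plane, omitting the axis of
  $\eta$ if there is one. It is obtained from a circle, horocycle or
  equidistant curve by replacing some disjoint arcs by chords lying on
  sides of $\tilde P$. We discard the countably many $s$ for which a side
  is tangent to this curve. A \textbf{period} of the rim is the whole rim
  for $K_y$, and a fundamental domain for $\eta$ in the case of $K_\eta$.

  Each chord has length at most $3r$. For $K_y$ this is clear. For
  $K_\eta$, the arc cut off by a chord is disjoint from its
  $\eta$-translate, so the chord has length at most $s$.

  The number $k$ of chords in a period is at most $n+2$. Indeed, let
  $k\ge2$, and double the image of $K$ along its chords. Consecutive
  chords lie on distinct sides of $\tilde P$, so we obtain an
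  incompressible subsurface of the double of $P$. This subsurface has
  Euler characteristic at most $2-k$, while the double of $P$ has Euler
  characteristic $-n$.

  The preimage under $f'$ of the rest of the rim lies in a level set of
  the $2$-Lipschitz function $\bar d(f'(\cdot),y)$ or
  $\bar d(f'(\cdot),\eta f'(\cdot))$. As $s$ varies, these preimages
  stay in a set of area at most $n\pi$, modulo $\eta$ in the second case.
  By the coarea inequality we may choose $s$ so that the preimage of a
  whole period has length at most
  \[
    R=\frac{4n\pi}r+3r(n+2)\tl\frac n\eps .
  \]
  Fix such a choice for each $y$ and $\eta$, and write $K_y$ and
  $K_\eta$ for the resulting sets. The disc $f'^{-1}(K_y)$ is bounded by
  a Jordan curve of length at most $R$. Hence
  \begin{equation}\label{eq:thick}
    d(x^*,y^*)\le R\quad\text{if $y$ is thick, $x\in\tilde P$ and }
    \bar d(x,y)\le r/4 .
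  \end{equation}

  \medskip\noindent\textbf{Step 2: simple arcs.}
  Let $\sigma=[\bar p,\bar q]$, whose rescaled length $|\sigma|$ is at
  most $d$. It is disjoint from its translates, because this depends only
  on the cyclic order of their endpoints around $\tilde P$. If $\sigma$
  meets $K_\eta(r)$, call the segment $\sigma\cap K_\eta$ an
  \textbf{excursion}. Excursions are disjoint. An excursion other than
  $\sigma$ itself has an endpoint which $\eta$ moves by more than $2r$,
  so its length is at least $r/2$. Points outside the excursions are
  thick. We can therefore divide $\sigma$ into $O(1+|\sigma|/r)$ pieces,
  each of which is an excursion or has endpoints satisfying
  \eqref{eq:thick}.

  Let $[x,y]\subset K_\eta$ be an excursion with both endpoints on the
  rim. They lie within one period, since otherwise $[x,y]$ would meet
  $[\eta x,\eta y]$. Thus $d(x^*,y^*)\le R$.

  There remain at most two excursions $[x,y]$, with $x$ on the rim and
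  $y\in\{\bar p,\bar q\}$ on the axis of $\eta$. Let $l$ be the
  translation length of $\eta$ in $Z$ and $Z'$. Let $z$ be the projection
  of $x^*$ to the axis in $\tilde Z'$, and let $\rho=d(x^*,z)$. Then
  \[
    \cosh\rho\,\sinh\tfrac l2=\sinh\tfrac12d(x^*,\eta x^*)
    \le\sinh\tfrac R2 ,
  \]
  so $\rho\le R/2+\log(2/l)$. Also
  $d(z,y^*)=\bar d(f'(z),y)\le\rho+|\sigma|$, and hence
  \[
    d(x^*,y^*)\le R+2\log(2/l)+d .
  \]
  To bound $1/l$, place the axis at $(0,\infty)$ in $\tilde Z$. It is one
  of $g,h$. The other is disjoint from its $\eta$-translate, so up to
  reflection its ends satisfy $0<a<b\le e^la$. Therefore
  \[
    e^d\ge\cosh^2\tfrac{d(g,h)}2=\frac b{b-a}\ge\frac1{1-e^{-l}}
    \ge\frac1l .
  \]
  So $d(x^*,y^*)\le R+3d+2$. Summing over the pieces gives
  $d'\tl R(1+d/r)$, which is the first assertion.

  \medskip\noindent\textbf{Step 3: free curves.}
  A lift $\tilde\beta\subset\tilde P$ is disjoint from its translates
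  under peripheral subgroups. Its excursions are disjoint compact
  segments of length at least $r/2$, with both endpoints on a rim. Let
  $\sigma$ be a fundamental segment of $\tilde\beta$ starting outside the
  excursions. The same subdivision gives
  $l_\beta(Z')\tl R(1+|\sigma|/r)$. Since
  $|\sigma|=l_\beta(Y)/L\ge\eps$, the second assertion follows.
\end{proof}

\subsection{Geodesic Envelopes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\lambda=\Lambda(X,Y)$ and $\eps=\eps_t(X,Y)$. The two end slices
  are points, so take $0<t<d_{Th}(X,Y)$ and $Z,Z'\in\Env_t(X,Y)$. By
  \eqref{eq:nested}, optimal homeomorphisms $f:Z\to Y$ and $f':Z'\to Y$
  stretch $\lambda$ by $L=e^{d_{Th}(X,Y)-t}$. Lemmas \ref{lem:pants},
  \ref{lem:short} and \ref{lem:long} together show that every simple arc
  in every region satisfies $d'\tl|\chi(S)|\eps^{-2}d$.

  Let $\gamma$ be a simple closed geodesic. We show that
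  $l_\gamma(Z')\tl|\chi(S)|\eps^{-2}l_\gamma(Z)$, which bounds
  $d_{Th}(Z,Z')$ as required. If $\gamma$ is a leaf, the two lengths are
  equal. If $\gamma$ is free, we use Lemma \ref{lem:long} and
  $l_\gamma(Y)/L\le l_\gamma(Z)$. Otherwise the axis of $\gamma$ in
  $\tilde Z$ crosses $\tilde\lambda$ at a point $p$. The closures
  $[p_i,q_i]$ of the components of
  $[p,\gamma p]\smallsetminus\tilde\lambda$ are simple arcs. By Lemma
  \ref{lem:gluing},
  \begin{equation}\label{eq:sum}
    l_\gamma(Z')\le d(p',\gamma p')\le\sum_id(p_i',q_i'),
    \qquad\text{while}\qquad\sum_id(p_i,q_i)\le l_\gamma(Z).
  \end{equation}
  The estimate follows.

  For the second statement, suppose that $\eps<1$, and let $Z$ be any
  point of $\Env_t(X,Y)$. We must find a free curve with
  $l_\beta(Z)\tl|\chi(S)|$. Let $Z_s$ be a geodesic from $Z_0=Z$ to $Y$,
  and put $m(s)=e^{-s}\min_\beta l_\beta(Z_s)$, the minimum being over
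  free curves. If $m(0)\le1$ we are done. Otherwise, since $m$ is
  continuous and ends at $\eps$, there is some $s>0$ with $m(s)=1$. An
  optimal homeomorphism $Z\to Z_s$ stretches $\lambda$ by $e^s$. Apply
  the second assertion of Lemma \ref{lem:long} to this map, with $1$ in
  place of $\eps$. The free curve with $l_\beta(Z_s)=e^s$ has
  $l_\beta(Z)\tl|\chi(S)|$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:exact}(2)]
  Repeat the argument with $\lambda$ equal to the pair-of-pants
  decomposition. There are no free curves, so Lemma \ref{lem:pants} and
  \eqref{eq:sum} give $l_\gamma(Z')\le4l_\gamma(Z)$ for every simple
  closed geodesic $\gamma$.
\end{proof}

\section{Sharpness of the Bounds}\label{sec:wide}

We first prove Theorem \ref{thm:exact}(1). We then give a general way to
put two surfaces in a common slice, and apply it in four examples.

\subsection{The Surfaces $S_{1,1}$ and $S_{0,4}$}

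The description by intervals used below is a reformulation of the
equations for stretch paths in \cite[\S5]{DLRT20}.

\begin{proof}[Proof of Theorem \ref{thm:exact}(1)]
  Each hyperbolic structure on $S_{1,1}$ or $S_{0,4}$ covers a sphere
  with one cusp and three cone points of order two. This identifies the
  two Teichm\"uller spaces and the two sets of simple closed curves, with
  lengths on $S_{0,4}$ twice those on $S_{1,1}$. The identification is
  thus an isometry for $d_{Th}$, and we may take $S=S_{1,1}$. If
  $\Lambda(X,Y)$ is not a simple closed curve, then the geodesic from $X$
  to $Y$ is unique \cite[Theorem 1.1]{DLRT20}.

  Fix simple closed curves $\alpha,\beta$ crossing once. For
  $Z\in\mc{T}(S)$, let $l=l_\alpha(Z)$ and
  $\kappa=2\log\coth(l/2)$. Take $p$ on a lift of $\alpha$ crossing the
  axis of $\beta$. By \eqref{eq:uv} and \eqref{eq:seam}, the diagonal
  entries of $M(p,\beta p)$ are
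  \[
    m_{11}=e^{(\kappa+\tau)/2},\qquad m_{22}=e^{(\kappa-\tau)/2},
  \]
  where $\tau$ is a Fenchel--Nielsen twist co-ordinate. Define
  \[
    J(Z)=\Big[-\frac{\log m_{22}}l,\ \frac{\log m_{11}}l\Big]
    =\Big[\frac{\tau-\kappa}{2l},\ \frac{\tau+\kappa}{2l}\Big].
  \]
  Its length $\kappa/l$ decreases from $\infty$ to $0$ as $l$ grows. So
  $J$ is a bijection from $\mc{T}(S)$ to the nondegenerate compact
  intervals.

  For $Z\ne W$, we claim that $\alpha\subset\Lambda(Z,W)$ if and only if
  $J(W)\subset J(Z)$. The forward implication is Lemma \ref{lem:entries}.
  For the converse, the geodesic from $a_1$ to $b_2$ projects to a simple
  geodesic spiralling onto $\alpha$. Stretching by $L$ along a complete
  lamination containing it raises $m_{11}$ to the power $L$. This shrinks
  $J$ and fixes its right endpoint. The geodesic from $b_1$ to $a_2$ lets
  us shrink $J$ while fixing its left endpoint. Two such moves lead from
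  $Z$ to $W$.

  If $\Lambda(X,Y)=\alpha$ and $Z,Z'\in\Env_t(X,Y)$, then $Z,Z'$ have the
  same $l$, and their intervals both contain $J(Y)$. So
  $|\tau-\tau'|<2\kappa$. By the collar lemma \cite{Bus92}, a geodesic
  crossing $\alpha$ exactly $j$ times has length at least
  $2j\log\coth(l/4)$. The twist adds at most $j|\tau-\tau'|$ to its
  length. Hence
  \[
    e^{d_{Th}(Z,Z')}\le1+\frac{2\log\coth(l/2)}{\log\coth(l/4)}<3 .
  \]
  As $l$ ranges over a compact interval in the envelope,
  $w(X,Y)<\log3$.

  Conversely, take $l$ small, $\tau=0$ and $\tau'=2\kappa-1$. Define $X$
  and $Y$ by $J(X)=J(Z)\cup J(Z')$ and $J(Y)=J(Z)\cap J(Z')$. By the
  claim, $Z$ and $Z'$ lie in one slice of $\Env(X,Y)$. From
  $2\cosh(l_\beta/2)=m_{11}+m_{22}$ we get $l_\beta(Z)=\kappa+O(1)$ and
  $l_\beta(Z')=3\kappa+O(1)$. Their ratio tends to $3$ as $l\to0$.
\end{proof}

\subsection{Constructing Envelopes}

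Let $\nu$ be a lamination whose regions have no closed sides. Suppose
that its non-triangular regions are triangulated by finitely many
geodesics, the \textbf{diagonals}, each of which borders two distinct
triangles.

\begin{Definition}
  A \textbf{shape} is a marked hyperbolic structure on the non-triangular
  regions, with a horoball at each spike, such that all sides have lambda
  length $1$. Two shapes $\mc{D},\mc{E}$ are \textbf{$L$-comparable} if
  \[
    [a,b]_{\mc{D}}\le[a,b]_{\mc{E}}^L\qquad\text{and}\qquad
    [a,b]_{\mc{E}}\le[a,b]_{\mc{D}}^L
  \]
  for any two spikes $a,b$ of the universal cover of any of these
  regions.
\end{Definition}

For polygons, these systems of horoballs are the immersed horogons of
Calderon and Tao, and Lemma \ref{lem:diamond} below is modelled on the
same asymmetry as \cite[Theorem A]{CT25}.

\begin{Lemma}\label{lem:realize}
  Suppose that $Z$ has shape $\mc{D}$. For any shape $\mc{E}$ and any
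  $L>0$, there is a leaf map along $\nu$ of factor $L$, from $Z$ to some
  surface, which carries $\mc{D}$ to $\mc{E}$.
\end{Lemma}

\begin{proof}
  Choose horoballs at the cusps inside the regions as well. The lambda
  lengths of the diagonals then determine the shape \cite{Pen12}. Let
  $\mu$ be the complete lamination consisting of $\nu$ and the diagonals.
  Flowing along $\mu$ for time $\log L$ gives a leaf map of factor $L$.
  So it suffices to change the lambda length $z$ of one diagonal at will,
  keeping the others fixed, by leaf maps of factor $1$.

  Flip this diagonal in its quadrilateral to obtain $\mu'$. The new
  diagonal has lambda length $(x+y)/z$, where $x,y$ are the products of
  the lambda lengths of opposite sides. Flow along $\mu'$ for time
  $\log K$, and then along $\mu$ for time $-\log K$. The other lambda
  lengths return to their initial values, and $z$ becomes
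  \[
    z\cdot\frac{(x^K+y^K)^{1/K}}{x+y}.
  \]
  As $K$ varies near $1$, the multiplier covers a neighbourhood of $1$.
  Repeating this move produces any positive value.
\end{proof}

\begin{Lemma}\label{lem:diamond}
  Let $\lambda\subset\nu$ be nonempty and chain-recurrent. Let $L>1$, and
  suppose that $\mc{D}$ and $\mc{D}'$ are both $L$-comparable to
  $\mc{E}$. If $Z$ has shape $\mc{D}$, then there are $X,Y$ of shape
  $\mc{E}$ and $Z'$ of shape $\mc{D}'$ with
  \[
    \lambda\subset\Lambda(X,Y),\qquad d_{Th}(X,Y)=2\log L,\qquad
    Z,Z'\in\Env_{\log L}(X,Y).
  \]
  Moreover, a leaf map of factor $1$ from $Z$ to $Z'$ carries $\mc{D}$ to
  $\mc{D}'$.
\end{Lemma}

\begin{proof}
  Construct $X$, $Z'$ and $Y$ from $Z$ by Lemma \ref{lem:realize}, with
  factors $1/L$, $1$ and $L$. Let $\phi$ be any of the resulting leaf
  maps $X\to Z$, $X\to Z'$, $Z\to Y$, $Z'\to Y$. It has factor $L$, and
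  $[\phi(a),\phi(b)]\le[a,b]^L$ for any two spikes of any region. (In a
  triangle, any two spikes are joined by a leaf.) So if $p,q$ lie on
  distinct sides of a region and $M=M(p,q)$, then the entries of
  $M(\phi(p),\phi(q))$ are at most $m_{ij}^L\le\|M\|^{L-1}m_{ij}$. The
  norm is monotone on non-negative matrices, so \eqref{eq:norm} gives
  $d(\phi(p),\phi(q))\le Ld(p,q)$.

  By Lemma \ref{lem:gluing}, $\phi$ is $L$-Lipschitz on $\tilde\nu$. By
  Fact \ref{fact:thurston}(3), its restriction to $\tilde\lambda$ extends
  to a map which stretches $\lambda$ by $L$. These four extensions and
  the two compositions $X\to Y$ are therefore optimal, and the lemma
  follows from Fact \ref{fact:thurston}(1).
\end{proof}

\subsection{Laminations with a Free Curve}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
  If $\lambda$ weakly fills, apply Theorem \ref{thm:main}. Otherwise let
  $\beta$ be free. We first extend $\lambda$ to a lamination $\nu$ whose
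  only non-triangular region is an annulus with core $\beta$ and one
  spike on each side.

  If a component of $S\smallsetminus\beta$ contains no cusp and no leaf,
  add a closed geodesic in it. Now draw disjoint simple rays, one from
  each side of $\beta$, which avoid the leaves and do not return to
  $\beta$. Choose each to run out a spike or a cusp, or to spiral onto a
  closed leaf. A regular neighbourhood of $\beta$ and the rays has two
  boundary lines. Their geodesic representatives bound the required
  annulus. Add them, and complete the lamination outside the annulus.

  Any hyperbolic structure on this annulus has a shape, since we can
  adjust the two horoballs independently. Let $\mc{A}_l$ be the shape
  with deck transformation $z\mapsto e^lz$ and spikes at $\pm e^{jl}$,
  $j\in\mathbb{Z}$. Apart from those of the sides, its lambda lengths are
  \[
    \frac{\sinh(jl/2)}{\sinh(l/2)}\quad(j\ge2),\qquad
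    \frac{\cosh(jl/2)}{\sinh(l/2)}\quad(j\ge0).
  \]
  For $0<l\le1$ their logarithms are positive and grow linearly in $j$.
  So $\mc{A}_l$ and $\mc{A}_1$ are $L$-comparable for some $L$. By Lemma
  \ref{lem:realize}, some $Z$ has shape $\mc{A}_1$. Lemma
  \ref{lem:diamond}, with $\mc{D}=\mc{E}=\mc{A}_1$ and
  $\mc{D}'=\mc{A}_l$, gives $\lambda\subset\Lambda(X,Y)$ and
  $w(X,Y)\ge d_{Th}(Z',Z)\ge\log(1/l)$.

  Finally, choose $Y^+$ with $\Lambda(Y,Y^+)=\lambda$. A composition of
  optimal maps $X\to Y\to Y^+$ stretches $\lambda$, so it is optimal.
  Hence $\Env_t(X,Y)\subset\Env_t(X,Y^+)$, and $\Lambda(X,Y^+)=\lambda$
  by \eqref{eq:nested}. Let $l\to0$.
\end{proof}

\subsection{Dependence on $\chi(S)$ and on $\eps_t$}

The next two examples use two observations.

First, let $\alpha$ be a separating curve, and take a nonempty system of
disjoint, non-parallel essential arcs on each side of it. \textbf{Spin}
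all of their ends to the left around $\alpha$. The resulting lamination
is chain-recurrent. Indeed, we can take parallel copies of the arcs so
that the two sides have equally many endpoints, join them into a
multicurve, and apply high powers of a Dehn twist about $\alpha$.

Second, consider a triangulated region without cusps. Its
\textbf{standard shape} is the one in which all diagonals have lambda
length $\sqrt2$. Here $[a,b]\ge\sqrt2$ for all distinct spikes $a,b$ not
joined by a side. This follows by induction on the number of diagonals
crossed by the geodesic $ab$. If it crosses the diagonal $cd$, then the
four edges of the quadrilateral $acbd$ cross fewer diagonals, and the
Ptolemy relation gives $\sqrt2\,[a,b]\ge2$.

Theorem \ref{thm:sharp}(2) follows from Theorem \ref{thm:main}, the
trivial bound $B(S)\ge0$, and the following estimate.

\begin{Proposition}
  If $|\chi(S)|\ge5$, then $B(S)\ge\log\frac{|\chi(S)|-4}{20}$.
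\end{Proposition}

\begin{proof}
  Let $\alpha$ cut off a one-holed torus if the genus of $S$ is at least
  $2$, and a twice-punctured disc otherwise. Cut that piece by arcs into
  a quadrilateral or into two once-punctured monogons. Suppose that the
  other piece has genus $G$ and $m$ punctures, so that
  $N=4G+m\ge|\chi(S)|$. Cut it by arcs into $m$ once-punctured monogons
  and one $N$-gon, as follows. Take a $4G$-gon with opposite sides
  identified, whose single vertex stands for $\alpha$, and insert $m$
  further sides, each bounding a monogon. If $G=0$, all sides are of the
  second kind.

  We select two sides $e,e'$ which divide the remaining sides as evenly
  as possible. If $G>0$, we insert the new sides so that $e,e'$ can be
  taken to be an identified pair. Spin all of the arcs to obtain
  $\lambda$. Its regions are polygons and once-punctured monogons, so it
  weakly fills.

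  If $N$ is even, cut a triangle off the $N$-gon, keeping the sides $e$
  and $e'$. We obtain a polygon $Q$ with $2k+3$ sides, where
  $k\ge(N-4)/2$, in which $e$ and $e'$ are separated by $k$ and $k+1$
  sides. Complete the lamination outside $Q$ to get $\nu$. Since $Q$ has
  an odd number of sides, every hyperbolic structure on it has a shape.
  On each side, mark the point where the two horoballs touch. We use two
  standard shapes:
  \begin{itemize}
    \item In $\mc{D}$, two of the triangles form a quadrilateral with $e$
      and $e'$ as opposite sides. The matrix $M$ of the marked points of
      $e$ and $e'$ has three entries at most $\sqrt2$ and one at most
      $3/\sqrt2$. By \eqref{eq:norm}, these points are less than $5/2$
      apart.
    \item In $\mc{D}'$, a row of $k$ triangulated quadrilaterals and one
      further triangle leads from $e$ to $e'$. Each quadrilateral has two
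      opposite sides on $\partial Q$. By \eqref{eq:uv}, its other two
      sides have $s^2\ge1/2$, so they are more than $1$ apart. Thus
      $d(e,e')\ge k$.
  \end{itemize}
  By the second observation, $\mc{D}$ and $\mc{D}'$ are $L$-comparable
  for large $L$.

  If $G>0$, let $\gamma$ be the closed curve which crosses $Q$ once, from
  $e$ to $e'$. If $G=0$, let $\gamma$ surround the arc through $Q$ that
  joins the punctures behind $e$ and $e'$. In the latter case, give the
  sides of these two monogons lambda length $1$, and mark them in the
  same way. The loop around the puncture based at such a marked point has
  length $\cosh^{-1}(3)<2$.

  In both cases, the leaves $e,e'$ each carry two marked points, one from
  either side. A leaf map multiplies their distance by its factor. By
  Lemma \ref{lem:realize} with a small factor, there is some $Z$ of shape
  $\mc{D}$ in which these distances are less than $1/4$. Then
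  $l_\gamma(Z)\le2\cdot\frac52+2\cdot2+4\cdot\frac14=10$. Apply Lemma
  \ref{lem:diamond} with $\mc{E}=\mc{D}$. The geodesic $\gamma$ crosses
  $Q$ from $e$ to $e'$, so $l_\gamma(Z')\ge k$ and
  $w(X,Y)\ge\log(k/10)$. Since $\Lambda(X,Y)$ contains $\lambda$, it
  weakly fills.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
  Let $S=S_{1,3}$, and let $\alpha$ enclose two punctures. Take an arc
  separating these two, and an arc on the other side of $\alpha$
  enclosing the third puncture. Spin them to obtain $\lambda$. Its
  regions are three once-punctured monogons and a one-holed torus $P$
  with a single spike, and all free curves lie in $P$. Complete $\lambda$
  outside $P$ to get $\nu$, and let $\mc{E}$ be a standard shape on $P$.
  Every hyperbolic structure on $P$ has a shape, so every shape occurs by
  Lemma \ref{lem:realize}.

  The free group $\pi_1(P)=\langle x,y\rangle$ acts simply transitively
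  on the spikes of $\tilde P$. Choose the generators and a spike $v$ so
  that a side joins $v$ to $\zeta v$, where $\zeta=xyx^{-1}y^{-1}$. The
  group is convex cocompact and $v$ is outside its limit set. So for a
  base point $o$ we have
  $2\log[v,\gamma v]_{\mc{E}}=d(o,\gamma o)+O(1)$ for $\gamma\neq1$.
  Together with the second observation, this shows that for
  $\gamma\ne1,\zeta^{\pm1}$ the ratio of $\log[v,\gamma v]_{\mc{E}}$ to
  the word length $|\gamma|$ lies between two positive constants.

  Consider the automorphism
  \[
    \psi:\ x\mapsto xyx,\ y\mapsto yx,\qquad
    \psi^{-1}:\ x\mapsto xy^{-1},\ y\mapsto y^2x^{-1}.
  \]
  It fixes $\zeta$, so it is induced by a homeomorphism of $P$. Changing
  the marking gives shapes $\mc{D}_j$ with
  $[v,\gamma v]_{\mc{D}_j}=[v,\psi^j(\gamma)v]_{\mc{E}}$. Put
  $\omega=(3+\sqrt5)/2$. Counting letters shows that
  $|\psi^{\pm j}(\gamma)|=O(\omega^j|\gamma|)$ for $j\ge1$. Hence
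  $\mc{D}_{-j}$ and $\mc{D}_j$ are $L$-comparable to $\mc{E}$ for some
  $L=O(\omega^j)$. Apply Lemma \ref{lem:diamond} with
  $\mc{D}=\mc{D}_{-j}$ and $\mc{D}'=\mc{D}_j$, and put $t=\log L$.

  Since $Y$ has the fixed shape $\mc{E}$, we have
  $\log(1/\eps_t(X,Y))\le j\log\omega+O(1)$. The length of the simple
  curve $\psi^j(x)$ on $Z$ does not depend on $j$. Its length on $Z'$ is
  that of the positive word $\psi^{2j}(x)$ in $\mc{E}$, which is at least
  a constant times $\omega^{2j}$. So
  $\Diam\Env_t(X,Y)\ge2j\log\omega-O(1)$. Let $j\to\infty$.
\end{proof}

\subsection{The Twice-Punctured Torus}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact}(2)]
  Let $\lambda$ consist of two curves cutting $S_{1,2}$ into
  once-punctured annuli $P_1,P_2$, and give both curves length $l$. In
  each $\tilde P_i$, take sides $g,h$ joined by a lift of the seam
  between the two boundary curves. By \eqref{eq:seam},
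  $s=1/\sinh(l/2)$. Form $\nu$ by adding, in each $P_i$, the projection
  of the geodesic from $a_1$ to $b_2$. Its regions are two
  once-punctured bigons, which we triangulate by joining the spikes to
  the cusp.

  The half-turn about the midpoint of the seam is an isometry of $P_i$
  exchanging the two spikes. So the universal cover of each bigon has its
  spikes at the integers, with deck transformation $z\mapsto z+2$. Let
  $\mc{B}_x$ be the shape with horoballs of Euclidean diameter $x$ at
  even integers and $1/x$ at odd integers. Each lambda length $[j,k]$ is
  $|j-k|$ if $j-k$ is odd, and $x^{\pm1}|j-k|$ otherwise. Thus for
  $1/2<x<2$, the shapes $\mc{B}_x$ and $\mc{B}_1$ are $L$-comparable for
  some $L$. The horocyclic arcs across the two spikes have lengths $2x$
  and $2/x$.

  Fix $y>0$ and $1<\theta<4$. In $\tilde P_i$, choose $p_i\in g$ and
  $q_i\in h$ with
  \[
    M(p_1,q_1)=\begin{pmatrix}c&sy\\ s/y&c\end{pmatrix},\qquad
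    M(p_2,q_2)=\begin{pmatrix}c&s/y\\ sy&c\end{pmatrix}.
  \]
  Build $Z$ by gluing $P_1$ to $P_2$ so that $q_1$ meets $p_2$ and $q_2$
  meets $p_1$. The two arcs form a simple closed curve $\gamma$. Taking
  the trace of the product gives
  \[
    2\sinh\big(l_\gamma(Z)/4\big)=s\,(y+1/y).
  \]

  Apply Lemma \ref{lem:diamond}, passing in each bigon from one of
  $\mc{B}_{\sqrt\theta}$, $\mc{B}_{1/\sqrt\theta}$ to the other. Do this
  so that the spike at $b_2$ is widened by the factor $\theta$ in $P_1$,
  and narrowed by the factor $\theta$ in $P_2$. The leaf map $Z\to Z'$
  has factor $1$, so it preserves $c$, $s$ and $m_{11}=[a_1,b_2]$. The
  ratio $m_{12}/m_{11}$ is the length of the horocyclic arc about $b_2$
  from the leaf $a_1b_2$ to $q_i$. This arc is a union of arcs crossing
  lifts of the spike at $b_2$, and the leaf map preserves their depths
  relative to the horoballs of the shape. So its length is multiplied by
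  $\theta$ in $P_1$ and by $1/\theta$ in $P_2$.

  Hence $Z'$ is described by the same matrices, with $\theta y$ in place
  of $y$. Letting $l\to\infty$ and then $y\to\infty$, we get
  $l_\gamma(Z')/l_\gamma(Z)\to\theta$. Since $\theta<4$ was arbitrary,
  the constant $\log 4$ cannot be lowered.
\end{proof}

\end{document}
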